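\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vo}{\mathrm{dvol}}
\newcommand{\ov}{\overline}
\newcommand{\lm}{\lambda^+_{min}}
\newcommand{\im}{\mathrm{im}}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\d}{\mathrm{d}}

\newtheorem{lem}{Lemma}
\newtheorem{defi}[lem]{Definition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\title{A short existence proof for a spinorial Yamabe-type equation on manifolds of bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gro\ss e's existence theorem for a spinorial Yamabe-type equation on open manifolds of bounded geometry. The solution comes from a single minimizing sequence at the critical exponent, without weights, subcritical problems or blow-up analysis. The original statement omits assumptions on harmonic spinors on which its proof relies. We make them explicit and show by an example that the statement is false without them.
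\end{abstract}

\section{Introduction}

Let $D$ be the Dirac operator of a connected Riemannian spin manifold $(M,g,\sigma)$ of dimension $n\geq 2$. Throughout,
\[ q=\frac{2n}{n+1},\qquad p=\frac{2n}{n-1},\qquad (\phi,\chi)=\Re\int_M\langle\phi,\chi\rangle\,\vo_g ,\]
and $H_k^s$ is the completion of the smooth compactly supported spinors $C_c^\infty$ in the norm $\sum_{j\leq k}\|\nabla^j\phi\|_s$. The following conformal invariant is a spinorial counterpart of the Yamabe invariant. It was studied by Ammann \cite{Amm} on closed manifolds and by Gro\ss e \cite{Gr06} on open ones.

\begin{defi}
For an open set $U\subset M$ let
\[\lm(U)=\inf\left\{\frac{\|D\phi\|_q^2}{(D\phi,\phi)}\ \Big|\ \phi\in C_c^\infty(U),\ (D\phi,\phi)>0\right\},\]
and put $\lambda=\lm(M)$. If $M$ is open and complete, its invariant at infinity is the monotone limit $\ov\lambda=\lim_{R\to\infty}\lm(M\setminus\ov{B_R(z)})$, where $z\in M$ is arbitrary.
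\end{defi}

The equation associated with $\lambda$ is
\begin{equation}\label{EL}
D\psi=\lambda|\psi|^{p-2}\psi,\qquad \|\psi\|_p=1 .
\end{equation}
Ammann \cite{Amm} solved it on closed manifolds with $\lambda<\lm(S^n)$. Gro\ss e \cite{Gr} treated open manifolds of bounded geometry, using the following notion.

\begin{defi}
Write $\im_{L^s}D=D(H_1^s)$. There is an \emph{$L^s$-lower bound} if, for some $c>0$, every $\phi\in H_1^s\cap\im_{L^s}D$ satisfies $\|\phi\|_s\leq c\|D\phi\|_s$.
\end{defi}

Her main theorem \cite[Thm.~2]{Gr} assumes $\ov\lambda>\lambda$ and an $L^s$-lower bound for all $s$ in an interval $[q,q+\epsilon]$. It asserts that \eqref{EL} has a solution in $H_1^q\cap L^p$ which is locally $C^{1,\alpha}$ and smooth away from its zeros.

The proof given there takes two further things for granted. In \cite[Rem.~9.i]{Gr}, test spinors are split according to
\begin{equation}\tag{S}\label{S}
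C_c^\infty\subset\im_{L^q}D+\ker_{L^q}D .
\end{equation}
In \cite[Lem.~13]{Gr}, the solution differs from a multiple of the minimizer by a harmonic spinor, and this spinor is taken to be $q$-integrable. At the critical exponent, the condition that justifies this step is
\begin{equation}\tag{K}\label{K}
\ker_{L^p}D\subset L^q .
\end{equation}
We obtain the full conclusion from \eqref{K} alone, and we need the lower bound at one exponent only.

\begin{thm}\label{main}
Let $(M^n,g,\sigma)$ be open, connected and of bounded geometry. Suppose that $\ov\lambda>\lambda$ and that there is an $L^q$-lower bound.\\
\textbf{i)} If \eqref{K} holds, then \eqref{EL} has a solution $\psi\in H_1^q\cap L^p$.\\
\textbf{ii)} If \eqref{S} holds, then \eqref{EL} has a solution $\psi\in H_1^q+\ker_{L^p}D\subset L^p$. It lies in $H_1^q$ if $\ker_{L^q}D$ has finite dimension.\\
In both cases $\psi$ is locally $C^{1,\alpha}$ for every $\alpha\in(0,1)$ and smooth away from its zeros.
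\end{thm}

This is not word for word the statement in \cite{Gr}, because that statement is false:

\begin{prop}\label{counter}
In every dimension $n\geq2$ there is a manifold which satisfies all the stated assumptions of \cite[Thm.~2]{Gr} and on which \eqref{EL} has no solution in $H_1^q$.
\end{prop}

{\bf Question.} Two cases are not decided here. Is there always a solution in $H_1^q$ if \eqref{S} holds and the kernel has infinite dimension? Is there always one in $L^p$ if neither \eqref{S} nor \eqref{K} holds?\\

The argument in \cite{Gr} establishes compact weighted Sobolev embeddings, solves a two-parameter family of weighted subcritical problems, and removes the parameters in turn by blow-up analysis. None of this is needed below, and we use no lemma of \cite{Gr}.

Our ingredients have well-known ancestors. The variable $|D\phi|^{q-2}D\phi$ is Ammann's \cite{Amm}. Localizing by a partition of unity goes back to Aubin \cite{Aub}; see Raulot \cite{Rau} for spinors. Using a strict inequality to exclude a vanishing weak limit is as in Brezis and Nirenberg \cite{BN}. Closest in method are two direct existence proofs for the curl operator. Frank and Loss \cite{FL} work on Euclidean space with Ekeland's principle and almost everywhere convergence, and note that their method covers spinors. Wang and Zhang \cite{WZ} work on closed manifolds and analyse the atoms of defect measures in the manner of Lions. In our proof, one application of the Hahn--Banach theorem reduces almost everywhere convergence of $D\phi_i$ to Rellich's theorem, and one partition of unity handles concentration at points and at infinity together. Neither defect measures nor the Brezis--Lieb lemma appear.

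Section~\ref{pre} lists the linear theory we use and computes $\lm$ of small balls. Theorem~\ref{main} is proved in Section~\ref{pr} and Proposition~\ref{counter} in Section~\ref{ex}. Local regularity is known, and the Appendix includes a proof of it.

\section{Preliminaries on $\lm$}\label{pre}

In this section and the next, $M$ is open and of bounded geometry. Derivatives are taken in the sense of distributions. We use three standard facts.

\begin{itemize}
\item[(A)] \emph{Elliptic estimates} \cite{Shu,AG}. Let $1<s<\infty$ and $k\in\{1,2\}$. If $\phi,D^k\phi\in L^s$, then $\phi\in H_k^s$ and $\|\phi\|_{H_k^s}\leq C(\|\phi\|_s+\|D^k\phi\|_s)$. The interior version holds on every spin manifold.
\item[(B)] \emph{Sobolev and Rellich theorems} \cite{Heb}. The space $H_1^q$ embeds continuously in $L^p$. A bounded sequence in $H^q_{1,loc}$ has a subsequence that converges in $L^q_{loc}$ and almost everywhere.
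\item[(C)] \emph{Calder\'on--Zygmund and Hardy--Littlewood--Sobolev inequalities} \cite[Ch.~II, V]{St}. Let $G$ be convolution with the standard fundamental solution of the Euclidean Dirac operator $D_0$, so that $GD_0\phi=\phi$ for compactly supported $\phi$. For $1<s<n$ and $\frac1{s^*}=\frac1s-\frac1n$ one has $\|\partial Gf\|_s+\|Gf\|_{s^*}\leq C_s\|f\|_s$.
\end{itemize}

By (B) and density, every $\phi\in H_1^q$ satisfies
\begin{equation}\label{basic}
\lambda(D\phi,\phi)\leq\|D\phi\|_q^2\qquad\text{and}\qquad (Du,\phi)=(u,D\phi),
\end{equation}
the latter for all $u\in L^p$ with $Du\in L^q$ or $Du\in L^p$. In particular, $(D\phi,\phi)$ does not change if an element of $\ker_{L^q}D\subset H_1^q$ is added to $\phi$.

Near a point $x\in M$, take normal coordinates and trivialize the spinor bundle by an orthonormal frame that equals the coordinate frame at $x$. On $B_r=B_r(x)$ the volume density is $1+O(r)$, and $D=D_0+E$ with $|E\phi|\leq C(r|\partial\phi|+|\phi|)$. H\"older's inequality gives $\|Gf\|_{L^s(B_r)}\leq Cr\|Gf\|_{s^*}$. Hence (C) yields, for $1<s<n$ and $f\in L^s(B_r)$,
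\begin{equation}\label{freeze}
\|Gf\|_{s^*}\leq C_s\|f\|_s,\qquad \|EGf\|_{L^s(B_r)}\leq C_s\,r\,\|f\|_s .
\end{equation}

The next lemma is known, cf.\ \cite{Gr06}.

\begin{lem}\label{balls}
For every $x\in M$ we have $\lim_{r\to0}\lm(B_r(x))=\lm(\R^n)\geq\ov\lambda$.
\end{lem}

\begin{proof}
Let $\phi\in C_c^\infty(B_r)$ with $\|D_0\phi\|_{L^q(\R^n)}=1$. By \eqref{freeze} with $f=D_0\phi$, $s=q$ and $s^*=p$, we have uniformly in $\phi$
\[\|D\phi\|_q=1+O(r),\qquad (D\phi,\phi)=(D_0\phi,\phi)_{\R^n}+O(r),\qquad (D_0\phi,\phi)_{\R^n}=O(1).\]
So $\lm(B_r)^{-1}$ differs by $O(r)$ from its Euclidean value, which is $\lm(\R^n)^{-1}$ by scaling. This gives the limit. The inequality follows because every set $M\setminus\ov{B_R(z)}$ contains all small balls around some point.
\end{proof}

\section{The critical problem}\label{pr}

We now make the assumptions of Theorem~\ref{main}, with either \eqref{S} or \eqref{K}.\\

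{\bf Strategy.} Lemma~\ref{bound} provides a bounded minimizing sequence $\phi_i$. By Lemma~\ref{nonzero} it cannot tend weakly to zero. Lemma~\ref{HB} shows that $|D\phi_i|^{q-2}D\phi_i$ is, up to a small error, bounded in $H^q_{1,loc}$. A subsequence therefore converges almost everywhere, and the limit is the solution.

\begin{lem}\label{bound}
There is a constant $C$ such that for each $\chi\in C_c^\infty$ some $\chi'\in H_1^q$ has $D\chi'=D\chi$ and $\|\chi'\|_{H_1^q}\leq C\|D\chi\|_q$. Consequently $|(D\chi,\chi)|\leq C'\|D\chi\|_q^2$ and $\lambda>0$.
\end{lem}

\begin{proof}
By (A) it suffices to find $\chi'\in L^q$ with $D\chi'=D\chi$ and $\|\chi'\|_q\leq c\|D\chi\|_q$. Under \eqref{S}, take the component of $\chi$ in $\im_{L^q}D$.

Under \eqref{K}, let $u\in L^p$ annihilate $D^2C_c^\infty$. By (A), $h=Du$ lies in $\ker_{L^p}D\subset H_1^q$, so $(h,h)=(u,Dh)=0$ by \eqref{basic}. Thus $u$ annihilates $DC_c^\infty$ as well. By duality there are $\chi_j\in C_c^\infty$ with $D^2\chi_j\to D\chi$ in $L^q$. The lower bound makes $D\chi_j$ a Cauchy sequence in $L^q$, and its limit is the required $\chi'$.

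Finally, $|(D\chi,\chi)|=|(D\chi,\chi')|\leq\|D\chi\|_q\|\chi'\|_p$, and (B) applies.
\end{proof}

We can therefore fix a bounded sequence $\phi_i$ in $H_1^q$ with
\begin{equation}\label{min}
\|D\phi_i\|_q=1,\qquad \lambda(D\phi_i,\phi_i)\geq1-\tfrac1i .
\end{equation}
Put $\psi_i=|D\phi_i|^{q-2}D\phi_i$. Then $\|\psi_i\|_p=1$ and $D\phi_i=|\psi_i|^{p-2}\psi_i$.

\begin{lem}\label{nonzero}
No sequence satisfying \eqref{min} tends weakly to $0$ in $H_1^q$.
\end{lem}

\begin{proof}
Choose $\mu$ with $\lambda<\mu<\ov\lambda$. By Lemma~\ref{balls}, $M$ is covered by a set $U_0=M\setminus\ov{B_R(z)}$ and finitely many small balls $U_1,\dots,U_N$, all with $\lm(U_j)\geq\mu$. Take smooth functions $\eta_j\geq0$ supported in $U_j$ with $\sum_j\eta_j^2=1$.

Suppose that $\phi_i\rightharpoonup0$. Each $\d\eta_j$ has compact support, so $\d\eta_j\cdot\phi_i\to0$ in $L^q$ by (B). Since $\Re\langle\d\eta_j\cdot\phi_i,\phi_i\rangle=0$, we get
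\begin{align*}
\mu(D\phi_i,\phi_i)&=\sum_j\mu\,(D(\eta_j\phi_i),\eta_j\phi_i)\leq\sum_j\|D(\eta_j\phi_i)\|_q^2\\
&=\sum_j\Big(\int_M\eta_j^q\,|D\phi_i|^q\,\vo_g\Big)^{2/q}+o(1)\\
&\leq\sum_j\int_M\eta_j^2\,|D\phi_i|^q\,\vo_g+o(1)=1+o(1).
\end{align*}
The last inequality is Jensen's, for the probability measure $|D\phi_i|^q\vo_g$. By \eqref{min} this forces $\mu\leq\lambda$, a contradiction.
\end{proof}

\begin{lem}\label{HB}
There are $u_i\in L^p$ with $Du_i=\lambda D\phi_i$ and $\|\psi_i-u_i\|_p\to0$.
\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty$ with $\|D\chi\|_q\leq1$, and let $|t|\leq1$. The constants below do not depend on $\chi$, $t$ or $i$. The gradient of $a\mapsto|a|^q$ is H\"older continuous with exponent $q-1$, so
\[|a+b|^q\leq|a|^q+q|a|^{q-2}\Re\langle a,b\rangle+C|b|^q.\]
Integrate this with $a=D\phi_i$ and $b=tD\chi$, and use $(1+y)^{2/q}\leq1+\frac2qy+y^2$ for $y\geq-1$. Since $|(\psi_i,D\chi)|\leq1$, the result is
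\[\|D(\phi_i+t\chi)\|_q^2\leq1+2t(\psi_i,D\chi)+C|t|^q .\]
On the other hand, \eqref{basic}, \eqref{min} and Lemma~\ref{bound} give
\[\|D(\phi_i+t\chi)\|_q^2\geq\lambda\big(D(\phi_i+t\chi),\phi_i+t\chi\big)\geq1-\tfrac1i+2t\lambda(\phi_i,D\chi)-Ct^2 .\]
Comparing the two at $t=\pm i^{-1/q}$ and scaling $\chi$, we find
\[|(\psi_i-\lambda\phi_i,D\chi)|\leq Ci^{-1/p}\|D\chi\|_q\qquad\text{for all }\chi\in C_c^\infty .\]
By the Hahn--Banach theorem, this functional on $DC_c^\infty\subset L^q$ is represented by some $e_i\in L^p$ with $\|e_i\|_p\leq Ci^{-1/p}$. That means $D(\psi_i-\lambda\phi_i)=De_i$. Put $u_i=\psi_i-e_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The $u_i$ are bounded in $L^p$ and the $Du_i$ in $L^q$, so the $u_i$ are bounded in $H^q_{1,loc}$ by (A). Using (B), pass to a subsequence such that $\phi_i\rightharpoonup\phi$ in $H_1^q$, $u_i\to\psi$ weakly in $L^p$ and almost everywhere, and $\psi_i-u_i\to0$ almost everywhere. Then $D\phi_i=|\psi_i|^{p-2}\psi_i\to|\psi|^{p-2}\psi$ almost everywhere. Weak and pointwise limits agree, so
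\[D\phi=|\psi|^{p-2}\psi,\qquad D\psi=\lambda D\phi=\lambda|\psi|^{p-2}\psi .\]

Let $m=\|\psi\|_p^p=\|D\phi\|_q^q$. Then $m\leq1$ by Fatou's lemma, and \eqref{basic} gives
\[m=(\psi,D\phi)=(D\psi,\phi)=\lambda(D\phi,\phi)\leq m^{2/q}.\]
As $q<2$, either $m=0$ or $m=1$. If $m=0$, then $D\phi=0$, so $\phi_i-\phi$ satisfies \eqref{min} and tends weakly to $0$. Lemma~\ref{nonzero} excludes this. Hence $\psi$ solves \eqref{EL}. Its regularity is given by Lemma~\ref{reg}.

It remains to consider $h=\psi-\lambda\phi\in\ker_{L^p}D$. Under \eqref{K}, it lies in $H_1^q$ by (A). Suppose instead that \eqref{S} holds and that $\ker_{L^q}D\subset L^q\cap L^p$ has finite dimension. Choose $h'$ in this kernel such that $h-h'$ annihilates it. By \eqref{basic}, $h-h'$ also annihilates $\im_{L^q}D$, hence all of $C_c^\infty$. So $h=h'\in H_1^q$.
\end{proof}

\begin{rem}\label{only}
The lower bound, \eqref{S} and \eqref{K} entered the construction of $\psi\in L^p$ only through Lemma~\ref{bound}. So they can be replaced there by the assumption that $D\colon H_1^q\to L^q$ has closed range.
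\end{rem}

\section{A counterexample}\label{ex}

This section is not needed for Theorem~\ref{main}. The example has asymptotically hyperbolic ends; compare the dependence on $s$ of the $L^s$-spectrum of $D$ found in \cite{AG}.

\begin{proof}[Proof of Proposition~\ref{counter}]
Let $T_\ell=\R^{n-1}/\ell\Z^{n-1}$ carry the flat metric $g_T$ and the trivial spin structure, and let
\[M_\ell=(\R\times T_\ell,\ g=\d r^2+\cosh^2\!r\;g_T).\]
This manifold is complete. Its curvature is nonpositive and bounded together with all derivatives, and noncontractible loops have length at least $\ell$. So it has bounded geometry.

The substitution $\sinh r=\tan t$ identifies $M_\ell$ with $Z=(-\frac\pi2,\frac\pi2)\times T_\ell$ and $g$ with $w^{-2}(\d t^2+g_T)$, where $w=\cos t$. Let $D_0$ now be the flat Dirac operator of $\R\times T_\ell$. A spinor $\phi$ on $M_\ell$ corresponds to $u=w^{-(n-1)/2}\phi$ on the flat cylinder $Z$, and $D\phi=w^{(n+1)/2}D_0u$. With $a=\frac nq-\frac ns$ this gives
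\begin{equation}\label{conf}
\|\phi\|_{L^s(M_\ell)}=\|w^{a-1}u\|_{L^s(Z)},\qquad\|D\phi\|_{L^s(M_\ell)}=\|w^aD_0u\|_{L^s(Z)} .
\end{equation}

\emph{The lower bounds hold.} For $v\in C_c^\infty(Z)$, Hardy's inequality in $t$ and the Calder\'on--Zygmund inequality on the flat torus $(\R/\pi\Z)\times T_\ell$ give
\[\|v/w\|_s\leq C_1\|\partial_tv\|_s\leq C_2\|D_0v\|_s .\]
By interpolation the constants are uniform for $s\in[q,2]$. Taking $v=w^au$ and using $|w'|\leq1$, we obtain
\[\|w^{a-1}u\|_s\leq C_2\|w^aD_0u\|_s+C_2\,a\,\|w^{a-1}u\|_s .\]
For $s$ in some interval $[q,q+\epsilon]$ we have $C_2a\leq\frac12$. By \eqref{conf} and density, $\|\phi\|_s\leq2C_2\|D\phi\|_s$ then holds for \emph{all} $\phi\in H_1^s$. With (A) and (B) it follows that $\lm(M_\ell)>0$.

\emph{For small $\ell$ we have $\ov\lambda>\lambda$.} By conformal invariance, $\ov\lambda$ is the limit as $\delta\to0$ of the invariant of two copies of the flat cylinder $(0,\delta)\times T_\ell$. By scaling, this limit does not depend on $\ell$. So $\ov\lambda\geq\lm(M_1)>0$ for all $\ell$.

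Now take $u=\eta(t)e^{\mathrm it}\xi$, where $\eta\in C_c^\infty(-\frac\pi2,\frac\pi2)$ is real and nonzero, and $\xi$ is a parallel unit spinor with $\mathrm i\,\d t\cdot\xi=\xi$. Then $\Re\langle D_0u,u\rangle=\eta^2$, and $|D_0u|$ depends only on $t$. Hence $\lambda\leq C\,\mathrm{vol}(T_\ell)^{\frac2q-1}$, which tends to $0$ with $\ell$.

\emph{There is no solution in $H_1^q$.} Suppose that $\psi\in H_1^q$ solves \eqref{EL}, and extend the corresponding spinor $u$ by zero to $\R\times T_\ell$. Approximate $\psi$ in $H_1^q$ by test spinors. By (B) and \eqref{conf}, this yields $u_j\in C_c^\infty(Z)$ with $u_j\to u$ in $L^p$ and $D_0u_j\to\lambda|u|^{p-2}u$ in $L^q$. So $D_0u=\lambda|u|^{p-2}u$ on all of $\R\times T_\ell$. By Lemma~\ref{reg}, $u$ is $C^1$. As it has compact support, $|D_0u|\leq C|u|$.

We conclude with the usual Carleman estimate. Write $D_0=\d t\cdot(\partial_t+A)$, where $A$ is a symmetric operator on $T_\ell$ independent of $t$. For $\tau>0$ and $v=e^{\tau t^2/2}u$,
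\begin{align*}
C^2\|v\|_2^2\geq\|e^{\tau t^2/2}D_0u\|_2^2&=\|\partial_tv+(A-\tau t)v\|_2^2\\
&\geq2\big(\partial_tv,(A-\tau t)v\big)=\tau\|v\|_2^2 .
\end{align*}
Taking $\tau>C^2$ gives $u=0$, which contradicts $\|\psi\|_p=1$.
\end{proof}

By Remark~\ref{only}, equation \eqref{EL} still has a solution on this manifold. The only part of \cite[Thm.~2]{Gr} that fails here is its membership in $L^q$.

\appendix
\section{Local regularity}

Regularity of weak solutions at the critical exponent is known, see Isobe \cite{Iso}. The proof below follows the idea of Brezis and Kato \cite{BK}: the nonlinearity is a potential whose critical norm is small on small balls.

\begin{lem}\label{reg}
On any Riemannian spin manifold, a weak solution $\psi\in L^p_{loc}$ of $D\psi=\lambda|\psi|^{p-2}\psi$, $\lambda\in\R$, is locally $C^{1,\alpha}$ for every $\alpha\in(0,1)$ and smooth away from its zeros.
\end{lem}

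\begin{proof}
We have $\psi\in H^q_{1,loc}$ by (A), and $V=\lambda|\psi|^{p-2}\in L^n_{loc}$. We claim that $\psi\in L^s_{loc}$ with $q\leq s<n$ implies $\psi\in L^{s^*}_{loc}$.

Work on a ball $B_r$ as in \eqref{freeze}, and let $\eta\in C_c^\infty(B_r)$ be a function equal to $1$ near the centre. Then $f=D_0(\eta\psi)\in L^q(B_r)$ satisfies $Gf=\eta\psi$ and
\[f+(E-V)Gf=\d\eta\cdot\psi\in L^s(B_r).\]
By \eqref{freeze} and H\"older's inequality, $(E-V)G$ has norm at most $C(r+\|V\|_{L^n(B_r)})$ on both $L^q(B_r)$ and $L^s(B_r)$. For small $r$, the operator $1+(E-V)G$ is therefore invertible on both spaces. Since $L^s(B_r)\subset L^q(B_r)$, we get $f\in L^s$ and $\eta\psi=Gf\in L^{s^*}$. This proves the claim.

By iteration, $\psi$ and $D\psi$ lie in $L^s_{loc}$ for every $s<\infty$. By (A) and Morrey's embedding, $\psi\in C^{0,\alpha}_{loc}$ for all $\alpha<1$. The map $v\mapsto|v|^{p-2}v$ is $C^1$, and it is smooth for $v\neq0$. Both assertions now follow from Schauder theory: $D\psi\in C^{k,\alpha}_{loc}$ implies $\psi\in C^{k+1,\alpha}_{loc}$.
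\end{proof}

\begin{thebibliography}{99}

\bibitem{Amm} B.~Ammann, The smallest Dirac eigenvalue in a spin-conformal class and cmc immersions. \emph{Comm. Anal. Geom.} 17 (2009), 429--479.

\bibitem{AG} B.~Ammann and N.~Gro\ss e, $L^p$-spectrum of the Dirac operator on products with hyperbolic spaces. \emph{Calc. Var. Partial Differential Equations} 55 (2016); arXiv:1405.2830.

\bibitem{Aub} T.~Aubin, Probl\`emes isop\'erim\'etriques et espaces de Sobolev. \emph{J. Differential Geom.} 11 (1976), 573--598.

\bibitem{BK} H.~Brezis and T.~Kato, Remarks on the Schr\"odinger operator with singular complex potentials. \emph{J. Math. Pures Appl.} 58 (1979), 137--151.

\bibitem{BN} H.~Brezis and L.~Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents. \emph{Comm. Pure Appl. Math.} 36 (1983), 437--477.

\bibitem{FL} R.~L.~Frank and M.~Loss, Existence of optimizers in a Sobolev inequality for vector fields. arXiv:2107.06450.

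\bibitem{Gr06} N.~Gro\ss e, On a conformal invariant of the Dirac operator on noncompact manifolds. \emph{Ann. Global Anal. Geom.} 30 (2006), 407--416.

\bibitem{Gr} N.~Gro\ss e, Solutions of the equation of a spinorial Yamabe-type problem on manifolds of bounded geometry. arXiv:1004.3387. Statements and numbers quoted here refer to the arXiv version.

\bibitem{Heb} E.~Hebey, \emph{Sobolev Spaces on Riemannian Manifolds}. Lecture Notes in Math. 1635, Springer, 1996.

\bibitem{Iso} T.~Isobe, Nonlinear Dirac equations with critical nonlinearities on compact spin manifolds. \emph{J. Funct. Anal.} 260 (2011), 253--307.

\bibitem{Rau} S.~Raulot, A Sobolev-like inequality for the Dirac operator. \emph{J. Funct. Anal.} 256 (2009); arXiv:0804.1024.

\bibitem{Shu} M.~A.~Shubin, Spectral theory of elliptic operators on noncompact manifolds. \emph{Ast\'erisque} 207 (1992), 35--108.

\bibitem{St} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.

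\bibitem{WZ} G.~Wang and M.~Zhang, The curl--Yamabe problem. arXiv:2609.13998.

\end{thebibliography}
\end{document}
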